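\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Diam}{\operatorname{Diam}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title[The diameter of $\SL_n(\Z/k\Z)$]{A short proof of the Kassabov--Riley bound on the diameter of $\SL_n(\Z/k\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kassabov and Riley proved that, for $k\geq 2$ and $n\geq 3$, every element of
$\SL_n(\Z/k\Z)$ is a word of length $O(n^2\ln k)$ on one elementary matrix and a
signed cyclic shift. We give a short, self-contained proof with a smaller
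constant. It rests on one explicit word and on rounding down the terms of a
Fibonacci sequence. The resulting algorithm does not need the prime factors of $k$.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $k\geq 2$ and $n\geq 3$. We study word length in $\SL_n(\Z/k\Z)$ with
respect to the two $n\times n$ matrices
$$
\cA:=\begin{pmatrix}
1&1&&\\ &1&&\\ &&\ddots&\\ &&&1
\end{pmatrix},
\qquad
\cB:=\begin{pmatrix}
0&1&&\\ &0&\ddots&\\ &&\ddots&1\\ (-1)^{n-1}&&&0
\end{pmatrix}.
$$
Our aim is a simpler proof of the following theorem, which Kassabov and
Riley~\cite{KR} obtained with $3600$ in place of $1200$.

\begin{thm}\label{main}
For every $k\geq 2$ and $n\geq 3$,
$$
\Diam\,\Cay(\SL_n(\Z/k\Z),\{\cA,\cB\})\ \leq\ 1200\,n^2\ln k.
$$
A word of at most this length representing a given matrix can be computed in
$O(n^2\ln k)$ steps. Thus both length and time are $O(\ln|\SL_n(\Z/k\Z)|)$.
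\end{thm}

The last sentence holds because the group contains $k^{n(n-1)/2}$ upper
unitriangular matrices. The same count shows that the order $n^2\ln k$ of the
diameter bound is optimal.

The theorem settled a problem of Lubotzky~\cite[Problem 8.1.3]{Lub}. It cannot be
deduced from uniform expansion, since by an argument of Luz~\cite[p.~105]{LW} these
graphs are not expanders when $n$ varies. For prime $k$, Babai, Kantor and
Lubotzky~\cite{BKL} had earlier reached the same order using three generators, and
Riley~\cite{Riley} had proved the bound $O(n^3\ln k)$ for $\cA$ and $\cB$.

We follow the plan of~\cite{KR}: build the row matrices with entries $0,\pm1$, then
all row matrices, then the whole group. (The terms are defined in
Section~\ref{bits}.) Each stage becomes simpler.

\begin{itemize}
\item In~\cite{KR}, a row of bits is assembled from two conjugates of $\cA^{\pm1}$ by
matrices with two superdiagonals, found by solving a recurrence in two cases. Here
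the single word of Lemma~\ref{word} writes down any row directly.
\item In~\cite{KR}, every entry of a row is expanded by Zeckendorf's Theorem and the
expansions are tracked through a product of matrices. Here we rescale the Fibonacci
sequence so that it ends at the desired row, and round down. The rounding errors are
the bits we need, and the only matrix calculation is the identity~\eqref{conj}.
\item The elimination in~\cite{KR} calls for column matrices as well, so both earlier
stages need a second version, and it uses the factorization of $k$. Ours needs
neither.
\end{itemize}

Several ideas are borrowed. Producing row matrices by conjugating $\cA$ comes
from~\cite{KR}, and cascades of additions like those in Lemma~\ref{word} are standard
for linear circuits~\cite{KMS}. Compressing unipotent matrices by means of a
hyperbolic $2\times2$ block goes back to Lubotzky, Mozes and Raghunathan~\cite{LMR}.
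The Fibonacci form of this compression, and the cancellation of an unwanted second
row, are in~\cite{Riley,KR}. Obtaining digits from integer parts is a familiar device;
see for example~\cite{Kari}. Lemma~\ref{stable} is the well-known stable range
property~\cite{Bass} of $\Z/k\Z$. Burckel, Gioan and Thom\'e~\cite{BGT} proved a
relative of Lemma~\ref{elim} with $2n-1$ factors, whose diagonal entries need not
be~$1$. The proof below relies on none of these papers.

The running time needs a comment, as~\cite{KR} names no model of computation. For us a
\emph{step} is the writing of one letter or one arithmetic operation on integers of any
size, division with remainder included. Long integers are used only in the Gaussian
elimination, to store a whole row as one number. If operands are limited to
$O(\ln nk)$ bits, we obtain only $O(n^3+n^2\ln k)$ steps; the elimination
in~\cite{KR} incurs the same $n^3$. Removing that term would give a quadratic-time
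algorithm for nonsingular linear systems over $\F_2$, because $\cA^{\pm1}$ and
$\cB^{\pm1}$ act on a cyclically stored vector in constant time. We know of no such
algorithm.

\section{Generating bit-row matrices}\label{bits}

Until Section~\ref{diam} we work over $\Z$. Vectors are rows, and
$\eps_1,\ldots,\eps_n$ is the standard basis. For $v\in\Z^n$ with $v_i=0$, the
\emph{row matrix}
$$
R_i(v):=I+\eps_i^{\tr}v
$$
is the identity with $v$ added to row $i$. It is a \emph{bit-row matrix} if all entries
of $v$ lie in $\{0,\pm1\}$. Since $R_i(u)R_i(v)=R_i(u+v)$, both classes are closed
under inversion. Put $e_{i,j}:=R_i(\eps_j)$, so that $\cA=e_{1,2}$.

The map $M\mapsto\cB^{-1}M\cB$ carries the $(i,j)$ entry to place $(i+1,j+1)$, with
indices modulo $n$. The sign of the entry can change only when exactly one of $i,j$
is $n$. In particular,
\begin{equation}\label{shift}
e_{i+1,i+2}=\cB^{-i}\cA\cB^{i}\qquad(0\leq i\leq n-2).
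\end{equation}

\begin{prop}\label{bitprop}
Every bit-row matrix is represented by a word on $\cA$ and $\cB$ of length at most
$11n$.
\end{prop}

The word comes from the next lemma. It spreads a $1$ along the row and corrects each
entry on the way back.

\begin{lemma}\label{word}
For any integers $m_3,\ldots,m_n$, the word
$$
w:=(\cB^{-1}\cA)^{n-2}\,(\cA^{m_n-1}\cB)(\cA^{m_{n-1}-1}\cB)\cdots(\cA^{m_3-1}\cB)
$$
satisfies $w^{-1}\cA w=R_1(0,1,m_3,\ldots,m_n)$.
\end{lemma}

\begin{proof}
Substituting~\eqref{shift} and cancelling powers of $\cB$ shows that
$$
w=\bigl(e_{2,3}\,e_{3,4}\cdots e_{n-1,n}\bigr)
\bigl(e_{n-1,n}^{\,m_n-1}\cdots e_{3,4}^{\,m_4-1}\,e_{2,3}^{\,m_3-1}\bigr).
$$
Multiplying a vector on the right by $e_{i-1,i}^{\,c}$ adds $c$ times entry $i-1$ to
entry $i$. So the first bracket takes $\eps_2$ to $(0,1,1,\ldots,1)$. The second
changes entry $i$ from $1$ to $m_i$ for $i=n,\ldots,3$ in turn, since entry $i-1$ is
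still $1$ at that moment. Every factor fixes the column $\eps_1^{\tr}$, and therefore
\[
w^{-1}\cA w=I+(w^{-1}\eps_1^{\tr})(\eps_2w)=I+\eps_1^{\tr}(0,1,m_3,\ldots,m_n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bitprop}]
If all $m_i$ lie in $\{0,\pm1\}$, then $w$ has length at most $5(n-2)$. Hence
$$
R_1(0,m_2,\ldots,m_n)=\cA^{m_2-1}\,w^{-1}\cA w
$$
has length at most $10(n-2)+3<10n$. Any bit-row matrix is the conjugate of one of these
by some $\cB^j$ with $|j|\leq n/2$, which adds at most $n$ letters.
\end{proof}

\section{Generating row matrices}\label{rows}

We work in two rows at once. Let $a\neq b$, and let $u,v\in\Z^n$ both vanish in places
$a$ and $b$. Write $X_{a,b}(u,v)$ for the identity matrix with $u$ added to row $a$ and
$v$ added to row $b$. Thus $X_{a,b}(u,v)=X_{b,a}(v,u)$ and $X_{a,b}(u,0)=R_a(u)$. If
the coordinates $a,b$ are listed first, these matrices have the block form
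$\left(\begin{smallmatrix}I_2&*\\0&I_{n-2}\end{smallmatrix}\right)$. So they multiply
by adding their arguments, and
\begin{equation}\label{conj}
e_{a,b}\,X_{a,b}(u,v)\,e_{a,b}^{-1}=X_{a,b}(u+v,v).
\end{equation}

\begin{prop}\label{rowprop}
Every row matrix with entries in $\{0,\ldots,k-1\}$ is a product of at most $35\ln k$
bit-row matrices.
\end{prop}

\begin{proof}
Let $F_1=F_2=1$ and $F_{j+1}=F_j+F_{j-1}$, and let $N\geq3$ be least with $F_N\geq k$.
Call the matrix $R_a(m)$, and suppose first that $m_b=0$ for some $b\neq a$. Rounding
down in each entry, put
$$
u_j:=\left\lfloor\frac{F_j}{F_N}\,m\right\rfloor\qquad(1\leq j\leq N).
$$
These vectors vanish in places $a$ and $b$, and $u_1=u_2=0$ and $u_N=m$. As
$\lfloor x+y\rfloor-\lfloor x\rfloor-\lfloor y\rfloor$ is always $0$ or $1$, we have
$$
u_{j+1}=u_j+u_{j-1}+d_j\quad\text{with }d_j\in\{0,1\}^n\qquad(2\leq j<N).
$$
By~\eqref{conj},
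$$
X_{b,a}(u_j,u_{j+1})=X_{a,b}(u_{j+1},u_j)
=\bigl(R_a(d_j)\,e_{a,b}\bigr)\,X_{a,b}(u_{j-1},u_j)\,e_{a,b}^{-1},
$$
and the same holds with $a$ and $b$ exchanged. Both $R_a(d_j)e_{a,b}=R_a(d_j+\eps_b)$
and $e_{a,b}^{-1}$ are bit-row matrices. So, by induction on $j\geq2$, each of
$X_{a,b}(u_{j-1},u_j)$ and $X_{b,a}(u_{j-1},u_j)$ is a product of $2(j-2)$ bit-row
matrices. Take $X:=X_{a,b}(u_{N-1},m)$. By~\eqref{conj} again,
$$
R_a(m)=e_{a,b}\,X\,e_{a,b}^{-1}\,X^{-1},
$$
which is a product of $4N-6$ bit-row matrices.

For general $m$, choose any $b\neq a$ and write
$R_a(m)=R_a(m-m_b\eps_b)\,R_a(m_b\eps_b)$. As $n\geq3$, the case just treated covers
both factors, so $8N-12$ bit-row matrices suffice. Finally,
$\tau^{N-3}\leq F_{N-1}<k$ for $\tau:=(1+\sqrt5)/2$, whence
\[
8N-12=12+8(N-3)\leq18\ln k+17\ln k.\qedhere
\]
\end{proof}

\begin{remark}\label{rowtime}
The vectors $d_j$ are found with $O(n\ln k)$ operations on integers of $O(\ln k)$ bits,
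and the word of Proposition~\ref{bitprop} is read off from its matrix in $O(n)$ steps.
So a word on $\cA$ and $\cB$ for $R_a(m)$ is produced in $O(n\ln k)$ steps.
\end{remark}

\section{The diameter of $\SL_n(\Z/k\Z)$}\label{diam}

Row matrices over $\Z/k\Z$ are defined as over $\Z$, and we represent residues by
$0,\ldots,k-1$.

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{elim} below writes any element of $\SL_n(\Z/k\Z)$ as a product of fewer than
$3n$ row matrices. Lift these to $\Z$ and apply Propositions~\ref{rowprop}
and~\ref{bitprop}. The resulting word has length at most
$$
3n\cdot35\ln k\cdot11n=1155\,n^2\ln k.
$$
Remarks~\ref{rowtime} and~\ref{elimtime} give the running time.
\end{proof}

\begin{lemma}\label{stable}
If $\gcd(x,y,k)=1$ and $s$ is the largest divisor of $k$ coprime to $x$, then $x+sy$ is
invertible modulo $k$.
\end{lemma}

\begin{proof}
Let $p$ be a prime factor of $k$. If $p\mid x$, then $p$ divides neither $s$ nor $y$.
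If $p\nmid x$, then $p\mid s$. In both cases $p\nmid x+sy$.
\end{proof}

The pivots in the following elimination are made by multiplying on the left, and the
rows are cleared by multiplying on the right. This is why no column matrices appear.

\begin{lemma}\label{elim}
Every $M\in\SL_n(\Z/k\Z)$ is a product of $3n-2$ row matrices.
\end{lemma}

\begin{proof}
Suppose that $1\leq r<n$ and that the first $r-1$ rows of $M$ are those of $I$. We
extend this to $r$ rows using three row matrices. The block of $M$ in rows and columns
$r,\ldots,n$ has determinant $1$, so its first column $x_r,\ldots,x_n$ satisfies
$\gcd(x_r,\ldots,x_n,k)=1$. Write
$$
y:=\gcd(x_r,\ldots,x_{n-1})=c_rx_r+\cdots+c_{n-1}x_{n-1}
$$
with $c_i\in\Z$, and use Lemma~\ref{stable} to find $s$ with $x_n+sy$ invertible.
\begin{enumerate}
\item Add $sc_i$ times row $i$ to row $n$, for $r\leq i<n$. The $(n,r)$ entry becomes
invertible.
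\item Add the multiple of row $n$ to row $r$ that makes the $(r,r)$ entry $1$.
\item The first $r$ rows are now those of a row matrix $R_r(v)$. Multiply on the right
by $R_r(-v)$, which turns them into the first $r$ rows of $I$.
\end{enumerate}
Each of (1) and (2) is left multiplication by one row matrix. After the rounds
$r=1,\ldots,n-1$, only the last row can differ from that of $I$. The determinant is
$1$, so what remains is itself a row matrix.
\end{proof}

\begin{remark}\label{elimtime}
This factorization can be found in $O(n^2\ln k)$ steps. In each round, Euclid's
algorithm supplies the $c_i$ modulo $k$, the multiplier in (2), and
$s=k/\gcd(k,\,x_n^{\lceil\log_2k\rceil}\bmod k)$ in $O(n\ln k)$ steps. The rest of the
round consists of reading $O(n)$ entries and making at most $2n$ updates
$z\leftarrow z+cz'$. Here $z$ is a row, $z'$ is another row or the vector $v$ of (3),
and $0\leq c<k$.

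Done entry by entry, the updates of all rounds take $O(n^3)$ operations modulo $k$. To
do each in two steps, leave the rows unreduced and reduce entries modulo $k$ only when
reading them. The entries then stay non-negative and below $Q:=k^{2n^2+1}$, because each
update multiplies an upper bound for them by at most $k$. Store each vector $z$ as the
integer $\sum_iz_iQ^{i-1}$. Setting this up takes $O(n^2)$ steps, and storing $v$ takes
$O(n)$ steps per round. An update is then one multiplication and one addition, and an
entry is read with two divisions.
\end{remark}

\end{document}
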